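\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\No}{\mathbf{No}}
\newcommand{\Noi}{\mathbf{No}^{>,\succ}}
\newcommand{\Mo}{\mathbf{Mo}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Su}{\mathbf{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
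\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pplus}{\mathbin{+\!\!\!\!+}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{A short proof that surreal numbers are hyperseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bagayoko and van der Hoeven proved that a surreal number is determined by its
hyperserial description: a tree that expands it in terms of $\omega$, real
numbers, sums, hyperexponentials and hyperlogarithms, together with one surreal
parameter for each infinite branch. We give a short proof of this theorem and of
the two structure theorems behind it. The main new step is to examine the
simplest element of a maximal convex class of counterexamples. This reduces
well-nestedness to a statement about a single level of the expansion.
\end{abstract}

\section{Introduction}

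\subsection{Infinite numbers and growth rates}

Conway's field $\No$ of surreal numbers \cite{Con76} contains the reals and the
ordinals, and it carries an exponential \cite{Gon86}. The transseries of
Dahn--G\"oring and \'Ecalle \cite{DG87,Ec92} play a similar role for orders of
growth of functions. Substituting $\omega$ for the variable turns a transseries
into a number. Van der Hoeven conjectured \cite{vdH06} that all numbers arise in
this way, once transseries have been generalized in two directions.

First, one needs transfinite iterates $E_\alpha$ and $L_\alpha$ of the
exponential and the logarithm. Their formal theory was developed in
\cite{Schm01,DHK19,BHK}, and they were defined on $\No$ in \cite{BHhyp}.
Secondly, one must allow infinitely deep expressions such as
\[
  \sqrt\omega+\e^{\sqrt{\log\omega}+\e^{\sqrt{\log\log\omega}+\e^{\cdots}}}.
\]
This expression has many values, which form a copy of $\No$
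\cite[Section~8]{BHsub}. By contrast, an expression of this kind in which further
terms follow the exponential at every level is not the expansion of any number.
This is part of Schmeling's axiom T4 \cite{Schm01}. Berarducci and Mantova
\cite{BM18} proved that axiom for $\No$ by means of a nested truncation rank.
Ehrlich and Kaplan \cite{EK} found a second proof, which extends initial
subspaces step by step. Neither proof deals with hyperexponentials.

The two directions were combined by Bagayoko and van der Hoeven in \cite{BH}.
Their proof extends nested truncation to hyperseries. The extended relation is
not transitive and does not imply simplicity. They therefore modify a number at
an arbitrary depth and track its paths through the modification, using a series
of lemmas on subpaths and a simultaneous induction on seven statements.

\subsection{Outline of our results and contributions}

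We reprove the three theorems of \cite{BH}, for the same expansions and the same
descriptions. From earlier work we use only the facts listed in
Section~\ref{sec-prelim}. They concern individual operations on $\No$, and they
are also taken as known in \cite{BH}.

Each monomial has a canonical expansion such as
$\e^\psi(L_\beta E_\alpha u)^{\pm1}$. Passing repeatedly to a monomial of $\psi$
or $u$ produces a \emph{path}. A step is \emph{good} if $\beta=0$ and it leads to
the last term of $u$, with coefficient $\pm1$. In Section~\ref{sec-wn} we prove:

\begin{theorem}\label{th-wn}
All numbers are well-nested: in an infinite path, all but finitely many steps are
good.
\end{theorem}

The tail of an infinite path is then recorded by a \emph{coding sequence}.
Section~\ref{sec-nested} describes the numbers that share such a sequence.

\begin{theorem}\label{th-nested}
Every admissible coding sequence has a nested tail. The numbers coded by a nested
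sequence form a surreal substructure.
\end{theorem}

This attaches a surreal parameter to every infinite path. The expansion tree and
these parameters form the \emph{hyperserial description}, and
Section~\ref{sec-main} contains the main result.

\begin{theorem}\label{th-main}
Each $a\in\No$ admits exactly one hyperserial description, and distinct numbers
have distinct descriptions.
\end{theorem}

Our proof never follows a path through a modification of a number. It works with
\emph{stable classes}, which are invariant under the elementary operations of the
expansion process. One level of an expansion is a monotone function $F$, subject
to three inequalities on its argument. If the constants in $F$ lie outside a
stable class, then these inequalities cannot change their truth value on an
interval of monomials of the class (Lemma~\ref{lem-obstacle}). Applied to the
class of counterexamples, this gives Theorem~\ref{th-wn}. Applied to a second
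stable class, it gives the first half of Theorem~\ref{th-nested}. The second half
follows by taking the simplest element of one cut.

Several ingredients come from \cite{BH}: the notions of expansion, path, coding
sequence and description, the induction in Lemma~\ref{lem-normal}, the three
inequalities just mentioned, the idea that a sequence without a nested tail
produces a bad path, and the closing argument of Section~\ref{sec-main}. The
closest forerunner of Lemma~\ref{lem-obstacle} is the convexity property of
nested truncations in \cite[Section~5.4]{BH}. Simplest elements of convex classes
are used as in \cite[Sections~6 and~8]{BHsub}. Expanding relative to a class that
is closed under the basic operations is in the spirit of \cite{EK} and of the
study of cuts in \cite{vdH06}.

\section{Surreal numbers as a hyperserial field}\label{sec-prelim}

\subsection{Series and simplicity}

We view numbers as series $a=\sum a_\fm\fm$ with real coefficients, whose support
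is a reverse well-ordered subset of the group $\Mo$ of monomials. The dominant
monomial of $a\neq0$ is $\fd_a$, and $\prec,\preccurlyeq,\asymp$ are the usual
asymptotic relations. A relation involving a set is meant to hold for all its
elements. We put
\[ [a]:=\supp a\setminus\{1\}. \]
We write $\varphi\pplus\delta$ for $\varphi+\delta$ when
$\delta\prec\supp\varphi$. Then $\varphi$ is a \emph{truncation} of this sum, and
we write $\varphi\vartriangleleft\varphi+\delta$ if $\delta\ne0$. A number $a$ is
\emph{purely large} if $\supp a\succ1$. The monomials are exactly the
exponentials of purely large numbers. The class of positive infinite numbers is
$\Noi$. The letters $\iota$ and $\eps$ always stand for $\pm1$.

A \emph{cut} is a non-empty class $\{x:L<x<R\}$, where $L$ and $R$ are sets. A
non-empty intersection of a set of cuts is a cut, and a monotone bijection
between two cuts sends subcuts to subcuts. A \emph{band} is a convex class of
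positive numbers that is closed under multiplication by positive reals.

We write $\sqsubseteq$ for the well-founded simplicity relation, and
\emph{simplest} means least for $\sqsubseteq$. We use the following facts.

\begin{enumerate}[label=\textbf{S\arabic*}]
\item\label{S1} Any two sets $L<R$ define a cut, and every non-empty convex class
has a simplest element. For $x>0$ we have $1\sqsubseteq\fd_x\sqsubseteq x$
\cite{Con76,Gon86}.
\item\label{S2} If $\delta\sqsubseteq\delta'$ and
$\delta,\delta'\prec\supp\varphi$, then
$\varphi+\eps\delta\sqsubseteq\varphi+\eps\delta'$
\cite{Gon86}, \cite[Section~4]{BM18}.
\item\label{S3} If $\psi$ is purely large and $\fm\sqsubseteq\fn$ are monomials
with $\log\fm,\log\fn\prec\supp\psi$, then
$\e^\psi\fm^\iota\sqsubseteq\e^\psi\fn^\iota$
\cite[Corollary~4.21, Proposition~4.23]{BM18}.
\item\label{S4} If $x\in\Noi$ and $\fn\sqsubseteq\fd_x$ is an infinite monomial
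with $\log\fn\prec x$, then $\e^\fn\sqsubseteq\e^{\fd_x}\sqsubseteq\e^x$
\cite[Proposition~4.24]{BM18}, \cite[Section~7]{BHsub}.
\item\label{S5} A class $\Su$ is a \emph{surreal substructure} if there is an
isomorphism $\Xi_\Su:(\No,\le,\sqsubseteq)\to(\Su,\le,\sqsubseteq)$. This holds
if and only if $\{x\in\Su:L<x<R\}$ has a simplest element for all subsets $L<R$
of $\Su$. The isomorphism is then unique \cite[Section~4]{BHsub}.
\end{enumerate}

Let $\Su$ be a surreal substructure, and let $f:\Su\to\No$ be strictly monotone
and preserve $\sqsubseteq$. Then $f$ sends the simplest element between two
subsets to the simplest element between their images. By \ref{S5} and induction
on $z$, the class $f(\Su)$ is a surreal substructure and
\begin{equation}\label{eq-xi}
  \Xi_{f(\Su)}(z)=f(\Xi_\Su(\pm z)),
\end{equation}
where the sign is $+$ if $f$ increases and $-$ if $f$ decreases.

\subsection{Hyperlogarithms and hyperexponentials}

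The letters $\alpha,\kappa,\lambda$ denote ordinal powers of $\omega$, including
$1$, while $\beta,\gamma$ denote arbitrary ordinals. Sums and products of
ordinals are the commutative ones. Thus $\beta\omega<\alpha$ means that
$\lambda\omega<\alpha$ for each power $\lambda$ in the Cantor normal form of
$\beta$. The following facts are from \cite{BHK,BHhyp}.

\begin{enumerate}[label=\textbf{H\arabic*}]
\item\label{H1} Each $L_\gamma$ is an increasing bijection of $\Noi$, with inverse
$E_\gamma$. We have $L_0=\mathrm{id}$, $L_1=\log$, and
$L_\gamma=L_{\lambda_n}\cdots L_{\lambda_1}$ if
$\gamma=\lambda_1+\dots+\lambda_n$ with $\lambda_1\ge\dots\ge\lambda_n$.
Moreover $L_\gamma a\prec L_\beta a$ for $\gamma>\beta$, and
\[ L_{\alpha\omega}L_\alpha a=L_{\alpha\omega}a-1 . \]
\item\label{H2} Let $\Mo_\alpha$ be the class of $\fa\in\Noi$ such that
$L_\gamma\fa\in\Mo$ for all $\gamma<\alpha$. Elements of $\Mo_\omega$ are called
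\emph{log-atomic}. We have $L_\alpha\Mo_{\alpha\omega}=\Mo_{\alpha\omega}$, and
$\omega$ is the only number that lies in every $\Mo_\alpha$
\cite[Proposition~6.20]{BHhyp}.
\item\label{H3} Write $a\asymp_\alpha b$ if $L_\gamma a\asymp L_\gamma b$ for some
$\gamma<\alpha$. This is an equivalence relation on $\Noi$ whose classes are
bands. The class of $a$ contains exactly one element $\fd_\alpha(a)$ of
$\Mo_\alpha$, which is its simplest element \cite[Section~6]{BHhyp}.
\item\label{H4} Elements of $L_\alpha\Mo_\alpha$ are called
\emph{$\alpha$-truncated}. For $a\in\Noi$, the number
$\sharp_\alpha a:=L_\alpha\fd_\alpha(E_\alpha a)$ is the longest
$\alpha$-truncated truncation of $a$. In particular, $\sharp_1a$ is the purely
large part of $a$. If $\alpha>1$ and $\varphi$ is $\alpha$-truncated, then
\[
  \sharp_\alpha a=\varphi\iff
  a-\varphi\preccurlyeq 1/L_\gamma E_\alpha\varphi\text{ for some }\gamma<\alpha
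\]
\cite[Section~7]{BHK}, \cite[Proposition~7.6]{BHhyp}.
\item\label{H5} Let $\alpha>1$ and let $v$ be $\alpha$-truncated. Then $E_\alpha v$
is the simplest number that exceeds $E_\gamma v$ for all $\gamma<\alpha$ and that,
for each $\alpha$-truncated $v'\sqsubset v$, lies above the $\asymp_\alpha$-class
of $E_\alpha v'$ if $v'<v$, and below it if $v'>v$ \cite[Section~8.1]{BHhyp}.
\end{enumerate}

By \ref{H1}, if $\fa\in\Mo_\alpha$ and $\lambda$ is the least power occurring in
an ordinal $0<\gamma<\alpha$, then $L_\gamma\fa\in\Mo_{\lambda\omega}$. We need
four more consequences.

\begin{lemma}\label{lem-basic}
Let $a,b\in\Noi$.
\begin{enumerate}[label=\textup{\alph*)}]
\item If $\beta\omega<\alpha$, then $L_\beta a\asymp_\alpha a$.
\item If $a\asymp_{\alpha\omega}b$, then $a<E_\alpha b$.
\item Positive purely large numbers are $\alpha$-truncated, and so are non-zero
truncations of $\alpha$-truncated numbers.
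\item If $\alpha>1$ and $v\sqsubseteq w$ are $\alpha$-truncated with
$v\asymp_{\alpha\omega}w$, then $E_\alpha v\sqsubseteq E_\alpha w$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $L_{\lambda\omega}L_\lambda a\asymp L_{\lambda\omega}a$ for each
$\lambda$. Apply this to each factor of $L_\beta$.

b) The numbers $L_{\alpha\omega}a$ and $L_{\alpha\omega}b$ have the same image
under $\sharp_{\alpha\omega}$, so their difference is infinitesimal by \ref{H4}.
Hence $L_{\alpha\omega}a<L_{\alpha\omega}b+1=L_{\alpha\omega}E_\alpha b$.

c) This is clear for $\alpha=1$, so let $\alpha>1$. The first claim holds because
$a-\sharp_\alpha a$ is an infinitesimal tail of $a$. If $\varphi\ne0$ is a
truncation of $u$ and $\varphi':=\sharp_\alpha\varphi\ne\varphi$, then
$u-\varphi'\asymp\varphi-\varphi'$. So $\sharp_\alpha u=\varphi'\ne u$ by \ref{H4}.

d) By a) and b), we have $E_\gamma v<E_\alpha w$ for $\gamma<\alpha$. An
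$\alpha$-truncated $v'\sqsubset v$ lies on the same side of $w$ as of $v$, and
$E_\alpha v'\not\asymp_\alpha E_\alpha w$ by \ref{H3}. So $E_\alpha w$ satisfies
the inequalities in \ref{H5}.
\end{proof}

\section{Well-nestedness}\label{sec-wn}

This section proves Theorem~\ref{th-wn}. After constructing expansions, we show
that the counterexamples form a stable class. We then study one level of an
expansion as a function. The theorem follows because the simplest element of a
maximal band of counterexamples leads, by a good step, to another such element.

\subsection{Hyperserial expansions}

For a log-atomic $\fa\ne\omega$, let $h(\fa)$ be the largest $\alpha$ with
$\fa\in\Mo_\alpha$. It exists by \ref{H2}. Put $h(\omega):=\infty$. Write
$L_{<\alpha}\Mo_{\alpha\omega}$ for the union of the classes
$L_\gamma\Mo_{\alpha\omega}$ with $\gamma<\alpha$. We call $\fa$ \emph{primitive}
if $\fa=\omega$, or if $\fa\notin L_{<\alpha}\Mo_{\alpha\omega}$ for
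$\alpha=h(\fa)$.

\begin{lemma}\label{lem-normal}
Each log-atomic $\fa$ has a unique \emph{normal form} $\fa=L_\beta\fb$, where
$\fb$ is primitive and $\beta\omega<h(\fb)$.
\end{lemma}

\begin{proof}
Suppose first that $\fa=L_\beta\fb$, where $\fb$ is any log-atomic number and
$0<\beta\omega<h(\fb)$. Write $\beta=\beta'+\lambda n$, where $\lambda n$ is the
last term of the Cantor normal form, and put $\fc:=L_{\beta'}\fb$. Then
$\fc\in\Mo_{\lambda\omega^2}$ and $\fa=L_{\lambda n}\fc\in\Mo_{\lambda\omega}$.
As $L_{\lambda\omega}\fc$ is an infinite monomial, we obtain
\begin{equation}\label{eq-last}
  L_{\lambda\omega}\fa=L_{\lambda\omega}\fc\pplus(-n),\qquad
  h(\fa)=\lambda\omega,\qquad
  \fc=\fd_{\lambda\omega^2}(\fa)\sqsubset\fa .
\end{equation}
So $\fa$ is not primitive, and it determines $\lambda$, $n$ and $\fc$. Uniqueness
follows by induction on the number of terms of $\beta$.

We prove existence by induction on $\sqsubseteq$. If $\fa$ is not primitive and
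$\alpha=h(\fa)$, then $\fa=L_\gamma\fc$ with $\fc\in\Mo_{\alpha\omega}$ and
$0<\gamma<\alpha$. By \eqref{eq-last}, we have $\gamma=\lambda n$ with
$\lambda\omega=\alpha$, and $\fc\sqsubset\fa$. Let $L_{\beta'}\fb$ be the normal
form of $\fc$. Since $h(\fc)>\lambda\omega$, either $\beta'=0$ and
$h(\fb)>\lambda\omega$, or all powers in $\beta'$ exceed $\lambda$, again by
\eqref{eq-last}. In both cases $L_{\beta'+\lambda n}\fb$ is a normal form of $\fa$.
\end{proof}

The proof also shows that an element of
$\Mo_\alpha\cap L_{<\alpha}\Mo_{\alpha\omega}$ either lies in
$\Mo_{\alpha\omega}$, or has the form
\begin{equation}\label{eq-imprim}
  L_{\lambda n}\fc\quad\text{with }\lambda\omega=\alpha,\ n\ge1,\
  \fc\in\Mo_{\alpha\omega}.
\end{equation}

A purely large number is \emph{tail-atomic} if it equals $\psi\pplus\iota\fc$ with
$\fc$ log-atomic.

\begin{definition}[{\cite[Section~5.1]{BH}}]
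A \emph{hyperserial expansion} of a monomial $\fm\ne1$ is an identity
$\fm=\e^\psi\fa^\iota$, where $\psi$ is purely large, $\log\fa\prec\supp\psi$, and
$\fa$ is given in one of two forms:
\begin{itemize}
\item type I: $\fa=L_\beta E_\alpha u$ with $\beta\omega<\alpha$ and
$E_\alpha u\in\Mo_\alpha\setminus L_{<\alpha}\Mo_{\alpha\omega}$; if $\alpha=1$,
we also require that $\psi=0$ and that $u$ is not tail-atomic;
\item type II: $\fa=L_\beta\omega$; here we set $\alpha:=0$ and $u:=0$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop-exp}
Each monomial $\fm\neq1$ has a unique hyperserial expansion.
\end{proposition}

\begin{proof}
An expansion with $\alpha=1$ amounts to writing $\log\fm=\iota u$ with $u>0$ not
tail-atomic. An expansion with $\alpha\ne1$ amounts to writing
$\log\fm=\psi\pplus\iota\log\fa$ with $\fa$ log-atomic, together with a normal form
of $\fa$. Exactly one of the two cases applies, and Lemma~\ref{lem-normal}
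concludes.
\end{proof}

We write $\psi_\fm$ and $u_\fm$ for the numbers $\psi$ and $u$ in this expansion.
Their supports are disjoint: if both are non-zero, then $\alpha>1$ and
$\supp\psi\succ L_{\beta+1}E_\alpha u\succ u$. If $\fm$ is log-atomic, then
$\psi_\fm=0$.

\subsection{Paths and stable classes}

\begin{definition}
A \emph{path} is a non-empty finite or infinite sequence $\fm_0,\fm_1,\ldots$ of
monomials different from $1$, with $\fm_{i+1}\in[\psi_{\fm_i}]\cup[u_{\fm_i}]$. It
is a path \emph{in $a$} if $\fm_0\in[a]$. A step from $\fm$ to $\fn$ is
\emph{good} if the expansion of $\fm$ has $\beta=0$ and
$u_\fm=\varphi\pplus\eps\fn$ for some $\varphi$ and $\eps$. Otherwise it is
\emph{bad}. A path is \emph{bad} if it has infinitely many bad steps. Let $\W$ be
the class of numbers that contain a bad path.
\end{definition}

In \cite{BH}, paths record coefficients and may take a final step to a real number
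or to $\omega$. This makes no difference for infinite paths. Theorem~\ref{th-wn}
states that $\W$ is empty.

\begin{definition}
A class $\X\subseteq\No$ is \emph{stable} if:
\begin{enumerate}[label=\textbf{X\arabic*}]
\item\label{X1} $a\in\X$ and $[a]\subseteq[b]$ imply $b\in\X$;
\item\label{X2} $\fa\in\X\iff u_\fa\in\X$, for all log-atomic $\fa$;
\item\label{X3} $\fm\in\X\iff\log\fm\in\X$, for all monomials $\fm$.
\end{enumerate}
\end{definition}

By \ref{X1}, a band lies in $\X$ as soon as its monomials do.

\begin{lemma}\label{lem-atomic}
Assume that $\X$ satisfies \textup{\ref{X1}} and \textup{\ref{X2}}. For log-atomic
$\fa\in\Mo_\kappa$, we have $\fa\in\X\iff L_\kappa\fa\in\X$.
\end{lemma}

\begin{proof}
Write $a\equiv b$ for $a\in\X\iff b\in\X$. By \ref{X1}, we have $a\equiv a+r$ for
real $r$. We argue by induction on $\fa$ for $\sqsubseteq$. Let $L_\beta\fb$ be the
normal form of $\fa$.

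Suppose that $\kappa=h(\fa)$. If $\beta=0$, then $L_\kappa\fa=u_\fa\equiv\fa$.
Otherwise take $\fc\sqsubset\fa$ as in \eqref{eq-last}. Then $u_\fc=u_\fa$, so
$L_\kappa\fa\equiv L_\kappa\fc\equiv\fc\equiv\fa$.

Suppose that $\kappa<h(\fa)$. If $\beta\ne0$ or $\kappa\omega<h(\fa)$, then
$\fa':=L_\kappa\fa$ has the normal form $L_{\beta+\kappa}\fb$, so $u_{\fa'}=u_\fa$
and we are done. There remains the case where $\fa$ is primitive and
$\alpha:=h(\fa)=\kappa\omega$. Then $\fa'\in\Mo_\alpha$ and
$L_\alpha\fa'=u_\fa-1\equiv\fa$, so it suffices to show that
$\fa'\equiv L_\alpha\fa'$. As $\fa$ is primitive, $\fa'$ does not have the form
\eqref{eq-imprim}. So either $\fa'$ is primitive with $h(\fa')=\alpha$, and
\ref{X2} applies, or $\fa'\in\Mo_{\alpha\omega}$. In the latter case
$\fa'=\fd_{\alpha\omega}(\fa)\sqsubset\fa$, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem-stable}
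Let $\X$ be stable.
\begin{enumerate}[label=\textup{\alph*)}]
\item If $\fa\in\Mo_\alpha$ and $\gamma\le\alpha$, then
$\fa\in\X\iff L_\gamma\fa\in\X$.
\item If $a\in\Noi$ and $\fd_\alpha(a)\in\X$, then $\fd_a\in\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Use \ref{X3} if $\alpha=1$. Otherwise apply Lemma~\ref{lem-atomic} to each
factor of $L_\gamma$.

b) We use induction on $\alpha$. For $\lambda<\alpha$ and $b\in\Noi$, the number
$L_\lambda\fd_\lambda(b)$ is a non-zero truncation of $L_\lambda b$. So \ref{X1},
part a) and the induction hypothesis give
\[
  \fd_{L_\lambda b}\in\X\implies L_\lambda\fd_\lambda(b)\in\X\implies
  \fd_\lambda(b)\in\X\implies\fd_b\in\X .
\]
Hence $\fd_{L_\gamma a}\in\X$ implies $\fd_a\in\X$, for every $\gamma<\alpha$. By
\ref{H3}, we have $\fd_{L_\gamma a}=L_\gamma\fd_\alpha(a)$ for some
$\gamma<\alpha$, and this number lies in $\X$ by a).
\end{proof}

\begin{lemma}\label{lem-W}
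The class $\W$ is stable.
\end{lemma}

\begin{proof}
A number $a$ lies in $\W$ if and only if $[a]$ meets $\W$. A monomial $\fm\ne1$
lies in $\W$ if and only if $\psi_\fm$ or $u_\fm$ does. This gives \ref{X1} and
\ref{X2}, as well as \ref{X3} when $\fm=1$ or the expansion of $\fm$ has
$\alpha=1$. Otherwise $\log\fm=\psi_\fm\pplus\iota\log\fa$ with $\fa$ log-atomic
and $u_\fa=u_\fm$. By Lemma~\ref{lem-atomic} and \ref{X2}, we have
$\log\fa\in\W\iff u_\fm\in\W$, and \ref{X3} follows.
\end{proof}

\subsection{Frames}

\begin{definition}
A \emph{frame} is a tuple $F=(\psi,\iota,\alpha,\varphi,\eps)$ such that $\psi$ is
purely large, $\psi=0$ if $\alpha=1$, and either $\varphi$ is $\alpha$-truncated or
$(\varphi,\eps)=(0,1)$. It is \emph{exposed} if $\alpha=1$ or $\varphi=0$. We put
\[ F(x):=\e^\psi\bigl(E_\alpha(\varphi+\eps x)\bigr)^\iota , \]
and we let $\D_F$ be the class of $x>0$ such that:
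\begin{enumerate}[label=\textbf{D\arabic*}]
\item\label{D1} $x\prec\supp\varphi$;
\item\label{D2} $x\succ1$ if $F$ is exposed, and
$x\succ1/L_\gamma E_\alpha\varphi$ for all $\gamma<\alpha$ otherwise;
\item\label{D3} $\log E_\alpha(\varphi+\eps x)\prec\supp\psi$.
\end{enumerate}
\end{definition}

The function $F$ is a bijection from the cut $\{x:\varphi+\eps x>\R\}$ onto the cut
$\e^\psi(\Noi)^\iota$. It increases if $\iota\eps=1$ and decreases otherwise.
Condition \ref{D3} says that $\varphi+\eps x<L_\alpha\e^{r\fp}$ for all
$\fp\in\supp\psi$ and real $r>0$. So $\D_F$ is a cut or is empty. By \ref{H4}, for
$x>0$ the conditions \ref{D1} and \ref{D2} together say that
$\varphi+\eps x\in\Noi$ and
\begin{equation}\label{eq-sharp}
  \sharp_\alpha(\varphi+\eps x)=\varphi\pplus\eps x^\sharp
  \quad\text{for a non-zero truncation $x^\sharp$ of $x$.}
\end{equation}

\begin{remark}\label{rem-good}
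Consider a good step from $\fm$ to $\fn$, with $u_\fm=\varphi\pplus\eps\fn$. By
Lemma~\ref{lem-basic}c, the expansion of $\fm$ defines a frame $F$, and we have
$\fn\in\D_F$ and $F(\fn)=\fm$. If $F$ is exposed, then $\fn\succ1$ and
$\fn\notin\Mo_{\alpha\omega}$. Indeed, if $\fn\in\Mo_{\alpha\omega}$, then either
$\alpha=1$ and $u_\fm$ is tail-atomic, or $\varphi=0$ and
$E_\alpha u_\fm\in\Mo_{\alpha\omega}$.
\end{remark}

In the next three lemmas, $F=(\psi,\iota,\alpha,\varphi,\eps)$ is a frame.

\begin{lemma}\label{lem-image}
Let $x\in\D_F$.
\begin{enumerate}[label=\textup{\alph*)}]
\item Each positive $z\asymp F(x)$ equals $F(x')$ for some $x'\in\D_F$ with
$x'\asymp x$. So if $\I$ is a band, then $F(\I\cap\D_F)$ is a band. It does not
contain $1$.
\item Let $\X$ be stable. If $\sharp_\alpha(\varphi+\eps x)\in\X$, and in
particular if $\fd_x\in\X$, then $F(x)\in\X$.
\end{enumerate}
\end{lemma}

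\begin{proof}
Put $y:=E_\alpha(\varphi+\eps x)$.

a) We have $(z\e^{-\psi})^\iota\asymp y$, so
$(z\e^{-\psi})^\iota=E_\alpha(\varphi+\eps x')$ for some $x'$. Then
$\sharp_\alpha(\varphi+\eps x')=\sharp_\alpha(\varphi+\eps x)$. By
\eqref{eq-sharp}, the numbers $x'$ and $x$ have the same dominant term, so $x'$
satisfies \ref{D1} and \ref{D2}. It satisfies \ref{D3} because
$\log E_\alpha(\varphi+\eps x')\asymp\log y$. Finally,
$\log F(x)=\psi\pplus\iota\log y$ is not zero.

b) By Lemma~\ref{lem-stable}, \ref{X1} and \ref{X3}, each of the numbers
\[
  \fd_\alpha(y)=E_\alpha\sharp_\alpha(\varphi+\eps x),\quad \fd_y,\quad
  \log\fd_y,\quad\psi\pplus\iota\log\fd_y,\quad
  \e^\psi\fd_y^{\,\iota}=\fd_{F(x)},\quad F(x)
\]
lies in $\X$, in this order.
\end{proof}

\begin{lemma}\label{lem-obstacle}
Let $\X$ be a stable class with $\varphi,\psi\notin\X$. If a band $\I\subseteq\X$
meets $\D_F$, then $\I\subseteq\D_F$.
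\end{lemma}

\begin{proof}
By \ref{X1}, the class $\X$ contains neither $1$ nor any monomial of $\varphi$. If
$F$ is not exposed, then by Lemma~\ref{lem-stable}a it contains no
$L_\gamma E_\alpha\varphi$ with $\gamma<\alpha$, and by \ref{X3} and \ref{X1} it
does not contain their inverses. So the band $\I$ avoids all the monomials that
appear as bounds in \ref{D1} and \ref{D2}. These two conditions hold at one point
of $\I$, hence throughout $\I$.

Suppose that \ref{D3} holds at $x\in\I$ and fails at $x'\in\I$. Then
\[ E_\alpha(\varphi+\eps x)<\e^{r\fp}\le E_\alpha(\varphi+\eps x') \]
for some $\fp\in\supp\psi$ and some real $r>0$. Thus
$\e^{r\fp}=E_\alpha(\varphi+\eps z)$ for some $z\in\I$.
Lemma~\ref{lem-image}b, applied to the frame $(0,1,\alpha,\varphi,\eps)$, gives
$\e^{r\fp}\in\X$. Then $r\fp\in\X$ and $\psi\in\X$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{lem-simple}
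Let $\fn,x\in\D_F$, where $\fn$ is a monomial with $\fn\sqsubseteq\fd_x$. If $F$ is
exposed, assume also that $\fn\asymp_{\alpha\omega}x$. Then $F(\fn)$ is a monomial
and $F(\fn)\sqsubseteq\fd_{F(x)}$.
\end{lemma}

\begin{proof}
Suppose that $\alpha=1$, so that $F(x)=\e^{\iota\varphi}(\e^x)^{\iota\eps}$. For
all integers $k\ge1$, we have $\fn^k\asymp_\omega x$, so $\fn^k<\e^x$ by
Lemma~\ref{lem-basic}b. Thus $\log\fn\prec x$, and \ref{S4} gives
$\e^\fn\sqsubseteq\e^{\sharp_1x}=\fd_{\e^x}$. Now apply \ref{S3} with
$\iota\varphi$ in the role of $\psi$.

Suppose that $\alpha>1$. By \eqref{eq-sharp}, both $v:=\varphi+\eps\fn$ and
$w:=\varphi+\eps x^\sharp$ are $\alpha$-truncated. We have
$\fn\sqsubseteq\fd_x\sqsubseteq x^\sharp$, so $v\sqsubseteq w$ by \ref{S2}. Also
$v\asymp_{\alpha\omega}w$: this is clear if $\varphi\ne0$, and is assumed if
$\varphi=0$. With $y:=E_\alpha(\varphi+\eps x)$, Lemma~\ref{lem-basic}d and
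\ref{H3} give $E_\alpha v\sqsubseteq E_\alpha w=\fd_\alpha(y)\sqsubseteq\fd_y$. Now
apply \ref{S3}, using \ref{D3}.
\end{proof}

\subsection{Proof of well-nestedness}

For a monomial $\fm\in\W$, let $\K(\fm)$ be the class of $x>0$ such that all
monomials between $\fm$ and $\fd_x$, endpoints included, lie in $\W$. This is the
largest band in $\W$ that contains $\fm$. Its simplest element is a monomial by
\ref{S1}. We call $\fm$ \emph{central} if it is the simplest element of $\K(\fm)$.

\begin{lemma}\label{lem-key}
Let $\fm\in\W$ be central. Then $[\psi_\fm]\cup[u_\fm]$ contains exactly one
element $\fn$ of $\W$. The step from $\fm$ to $\fn$ is good, and $\fn$ is central.
\end{lemma}

\begin{proof}
\emph{Step 1: $\psi:=\psi_\fm$ is not in $\W$.} Otherwise, by \ref{X1} and
\ref{X3}, the band $\{\e^{\psi+\delta}:\delta\prec\supp\psi\}$ lies in $\W$. It
contains both $\fm$ and $\e^\psi$, and $\e^\psi\sqsubset\fm$ by \ref{S3}. This
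contradicts centrality.

\emph{Step 2: a frame.} By Step 1, the expansion is of type I, say
$\fm=\e^\psi y^\iota$ with $y=L_\beta E_\alpha u$, and $u\in\W$. Let $\fn$ be the
largest element of $[u]\cap\W$, let $\eps$ be the sign of its coefficient, and let
$\varphi$ be the sum of the terms of $u$ that precede it. Then $\varphi\notin\W$.
By Lemma~\ref{lem-basic}c, the tuple $F:=(\psi,\iota,\alpha,\varphi,\eps)$ is a
frame.

Define $x$ by $L_\alpha y=\varphi+\eps x$, so that $F(x)=\fm$.
Lemma~\ref{lem-basic}a gives $\fd_\alpha(y)=E_\alpha u$, that is,
$\sharp_\alpha(\varphi+\eps x)=u$. Hence $x>0$, $\fd_x=\fn$, and \eqref{eq-sharp}
holds. Condition \ref{D3} is part of the definition of an expansion. So $x\in\D_F$.

Put $\I:=\K(\fn)$. Since $x\in\I$, Lemma~\ref{lem-obstacle} gives
$\I\subseteq\D_F$. By Lemma~\ref{lem-image}, the class $F(\I)$ is a band in $\W$
that contains $\fm$. As $\fm$ is central and $F$ is injective, we conclude that
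\begin{equation}\label{eq-min}
  z\in\I\text{ and }F(z)\sqsubseteq\fm\implies z=x .
\end{equation}

\emph{Step 3: the step is good.} Lemma~\ref{lem-simple} gives
$F(\fn)\sqsubseteq\fm$, so $x=\fn$ by \eqref{eq-min}. By \eqref{eq-sharp}, we get
$u=\varphi\pplus\eps\fn=L_\alpha y$. Hence $y=E_\alpha u$ and $\beta=0$. Since
$\psi,\varphi\notin\W$, no other element of $[\psi]\cup[u]$ lies in $\W$.

\emph{Step 4: if $F$ is exposed, then $z\asymp_{\alpha\omega}\fn$ for all
$z\in\I$.} Put $\fb:=\fd_{\alpha\omega}(\fn)$. By Remark~\ref{rem-good}, we have
$\fb\sqsubset\fn$. If $\fb$ were in $\W$, then by Lemma~\ref{lem-stable}b the
$\asymp_{\alpha\omega}$-class of $\fn$ would be a band in $\W$. Then $\fb\in\I$,
and $F(\fb)\sqsubseteq\fm$ by Lemma~\ref{lem-simple}, contradicting
\eqref{eq-min}. So $\fb\notin\W$.

By \ref{H3}, there are $\gamma<\alpha\omega$ and a real $r>1$ with
\[ E_\gamma(r^{-1}L_\gamma\fb)<\fn<E_\gamma(rL_\gamma\fb). \]
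These two bounds lie outside $\W$. Indeed, $r^{\pm1}L_\gamma\fb$ is positive,
purely large and outside $\W$, and each $E_\lambda$ preserves the conjunction of
these three properties, by Lemmas~\ref{lem-basic}c and~\ref{lem-stable}a. So all
of $\I$ lies between the two bounds, and $L_\gamma z\asymp L_\gamma\fn$ for
$z\in\I$.

\emph{Step 5: $\fn$ is central.} Let $\fn'$ be the simplest element of $\I$. By
Step 4, Lemma~\ref{lem-simple} applies and gives $F(\fn')\sqsubseteq F(\fn)=\fm$.
So $\fn'=\fn$ by \eqref{eq-min}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-wn}]
If $\W$ is not empty, then it contains a monomial, and hence a central monomial
$\fm_0$. Take a bad path $\fm_0,\fm_1,\ldots$. All its entries lie in $\W$. By
Lemma~\ref{lem-key} and induction, they are all central and all the steps are good.
This is a contradiction.
\end{proof}

\section{Surreal substructures of nested numbers}\label{sec-nested}

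By Theorem~\ref{th-wn}, the tail of an infinite path is given by a sequence of
frames. We now fix such a sequence and describe all numbers that fit it. The two
halves of Theorem~\ref{th-nested} are Theorems~\ref{th-tail} and~\ref{th-sub}
below.

\subsection{Coding sequences}

\begin{definition}
A \emph{coding sequence} is a sequence of frames
$F_i=(\psi_i,\iota_i,\alpha_i,\varphi_i,\eps_i)$, $i\in\mathbb N$, such that:
\begin{enumerate}[label=\textbf{C\arabic*}]
\item\label{C1} if $F_i$ is exposed and $\psi_{i+1}=0$, then
$\alpha_{i+1}\le\alpha_i$;
\item\label{C2} $(\varphi_i,\psi_i)\ne(0,0)$ for infinitely many $i$.
\end{enumerate}
Put $\D_i:=\D_{F_i}$. Let $\A_i$ be the class of numbers $x_i$ for which there are
$x_{i+1},x_{i+2},\ldots$ with
\[ x_{j+1}\in\D_j,\qquad x_j=F_j(x_{j+1})\qquad(j\ge i). \]
These \emph{coordinates} $x_j$ are determined by $x_i$. Let $\N_i\subseteq\A_i$ be
the class of numbers all of whose coordinates $x_i,x_{i+1},\ldots$ are monomials.
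The sequence is \emph{admissible} if $\A_0\ne\varnothing$. It is \emph{nested} if,
in addition, $\A_{i+1}\subseteq\D_i$ for all $i$. The elements of $\N_0$ are the
numbers that it \emph{codes}.
\end{definition}

We have $\A_i=F_i(\A_{i+1}\cap\D_i)$. Moreover, $\A_i$ is the intersection over
$j\geq i$ of the classes $F_i(\D_i\cap F_{i+1}(\D_{i+1}\cap\cdots F_j(\D_j)))$. So
for an admissible sequence, each $\A_i$ is a cut. By Lemma~\ref{lem-image}a, it is
also a band that does not contain $1$.

\begin{lemma}\label{lem-path}
Let $(\fm_i)$ be an infinite path whose steps are all good. Then the frames $F_i$
of these steps form an admissible coding sequence, and $\fm_i\in\N_i$.
\end{lemma}

\begin{proof}
We use Remark~\ref{rem-good}, which shows at once that $\fm_i\in\N_i$. If $F_i$ is
exposed and $\psi_{i+1}=0$, then $\fm_{i+1}$ is infinite, so it lies in
$\Mo_{\alpha_{i+1}}\setminus\Mo_{\alpha_i\omega}$. This gives \ref{C1}. If \ref{C2}
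fails, then $\alpha_i$ is eventually non-increasing, hence eventually equal to some
$\alpha$. For large $i$, we then have $L_{\alpha n}\fm_i=\fm_{i+n}\in\Mo_\alpha$ for
all $n$. So $\fm_i\in\Mo_{\alpha\omega}$, which is impossible because $F_{i-1}$ is
exposed.
\end{proof}

\subsection{Admissible sequences}

To show that admissible sequences have nested tails, we derive a second family of
stable classes from Theorem~\ref{th-wn}.

Let $\theta$ be a number with $[\theta]\ne\varnothing$. We say that $\theta$
\emph{heads} $a$ if $[\theta]\subseteq[a]$ and $[\theta]\succ\fp$ for some
$\fp\in[a]$. We write $\theta\lessdot a$ if $\theta$ heads $a$, or if some finite
path in $a$ ends in a monomial $\fm$ such that $[\theta]\subseteq[\psi_\fm]$ or
$\theta$ heads $u_\fm$.

\begin{lemma}\label{lem-head}
The relation $\lessdot$ is well-founded, and each class
$\X_\theta:=\{a:\theta\lessdot a\}$ is stable.
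\end{lemma}

\begin{proof}
Suppose that $\theta_{n+1}\lessdot\theta_n$ for all $n$. Whenever $\theta_{n+1}$
heads $\theta_n$, the set $[\theta_{n+1}]$ is a subset of $[\theta_n]$ of smaller
order type. So there are infinitely many indices $n_0<n_1<\cdots$ at which it does
not. Let $P_k$ be a finite path in $\theta_{n_k}$ that witnesses
$\theta_{n_k+1}\lessdot\theta_{n_k}$. The path $P_{k+1}$ starts in
$[\theta_{n_{k+1}}]\subseteq[\theta_{n_k+1}]$. So the concatenation
$P_0P_1\cdots$ is a path. Each junction is a bad step, since it leads to a monomial
of some $\psi_\fm$, or to a monomial of some $u_\fm$ that is not the last one. This
contradicts Theorem~\ref{th-wn}.

Condition \ref{X1} is clear, and $0,1\notin\X_\theta$. For a monomial $\fm\ne1$, we
have
\[
  \fm\in\X_\theta\iff[\theta]\subseteq[\psi_\fm]\ \text{ or }\
  \psi_\fm\in\X_\theta\ \text{ or }\ u_\fm\in\X_\theta .
\]
This gives \ref{X2}, as well as \ref{X3} when the expansion of $\fm$ has
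$\alpha=1$. Otherwise $\log\fm=\psi_\fm\pplus\iota\log\fa$ with $\fa$ log-atomic.
This number lies in $\X_\theta$ if and only if $[\theta]\subseteq[\psi_\fm]$, or
$\psi_\fm\in\X_\theta$, or $\log\fa\in\X_\theta$. By Lemma~\ref{lem-atomic} and
\ref{X2}, the last condition is equivalent to $u_\fm\in\X_\theta$.
\end{proof}

The $\lessdot$-predecessors of a number form a set. So there is a rank function
$\rho:\No\to\mathbf{On}$ with $\rho(0)=0$ and $\rho(\theta)<\rho(a)$ whenever
$\theta\lessdot a$.

\begin{theorem}\label{th-tail}
For an admissible coding sequence, $\A_{i+1}\subseteq\D_i$ holds for all but
finitely many $i$.
\end{theorem}

\begin{proof}
Let $\theta\in\{\varphi_j,\psi_j\}$ be non-zero. We claim that
$\A_j\subseteq\X_\theta$. Consider $F_j(x)$ with $x\in\A_{j+1}\cap\D_j$. If
$\theta=\psi_j$, then $\theta$ heads $\log\fd_{F_j(x)}$, so $F_j(x)\in\X_\theta$ by
\ref{X3} and \ref{X1}. If $\theta=\varphi_j$, then $\theta$ heads
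$\sharp_{\alpha_j}(\varphi_j+\eps_jx)$, by \eqref{eq-sharp} and because
$\fd_x\ne1$. So $F_j(x)\in\X_\theta$ by Lemma~\ref{lem-image}b. This proves the
claim. The same lemma then gives $\A_k\subseteq\X_\theta$ for all $k\le j$.

Put $\rho_i:=\max(\rho(\varphi_i),\rho(\psi_i))$, and suppose that
$\A_{i+1}\not\subseteq\D_i$. Let $j>i$, and let $\theta\in\{\varphi_j,\psi_j\}$ be
non-zero. The band $\A_{i+1}\subseteq\X_\theta$ meets $\D_i$. So
Lemma~\ref{lem-obstacle} shows that $\theta\lessdot\varphi_i$ or
$\theta\lessdot\psi_i$, whence $\rho(\theta)<\rho_i$. By \ref{C2}, at least one such
$\theta$ exists, so $\rho_i>0$. Therefore $\rho_j<\rho_i$ for all $j>i$. This can
happen for only finitely many $i$.
\end{proof}

\subsection{Nested sequences}

We first check the extra hypothesis of Lemma~\ref{lem-simple} on the classes $\A_i$.

\begin{lemma}\label{lem-narrow}
Let $F_i$ be an exposed frame in an admissible coding sequence. Then all elements
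of $\A_{i+1}$ lie in one $\asymp_{\alpha_i\omega}$-class, and none of them is in
$\Mo_{\alpha_i\omega}$.
\end{lemma}

\begin{proof}
Let $j>i$ be least with $(\varphi_j,\psi_j)\ne(0,0)$. The frames
$F_i,\ldots,F_{j-1}$ are exposed. For $i<k\le j$, the band $\A_k$ meets $\D_{k-1}$
and does not contain $1$, so all its elements are infinite. Hence $\iota_k=1$ if
$\psi_k=0$. In particular, $F_k=E_{\alpha_k}$ for $i<k<j$.

Put $(\lambda,\theta):=(1,\psi_j)$ if $\psi_j\ne0$, and
$(\lambda,\theta):=(\alpha_j,\varphi_j)$ otherwise. Then
$0\ne\theta\vartriangleleft L_\lambda y$ for all $y\in\A_j$. By \ref{C1}, we have
$\alpha_i\ge\dots\ge\alpha_{j-1}\ge\lambda$. So
$\gamma:=\alpha_{i+1}+\dots+\alpha_{j-1}+\lambda$ is less than $\alpha_i\omega$, and
$\theta\vartriangleleft L_\gamma x$ for all $x\in\A_{i+1}$. Thus
$L_\gamma x\asymp\theta$, and $L_\gamma x$ is not a monomial.
\end{proof}

\begin{theorem}\label{th-sub}
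For a nested coding sequence, each $\N_i$ is a surreal substructure, and
\begin{equation}\label{eq-shift}
  \Xi_{\N_i}(z)=F_i\bigl(\Xi_{\N_{i+1}}(\iota_i\eps_iz)\bigr)\qquad(z\in\No).
\end{equation}
\end{theorem}

\begin{proof}
Each $F_i$ is a monotone bijection $\A_{i+1}\to\A_i$. By Lemmas~\ref{lem-simple}
and~\ref{lem-narrow}, if $\fn,x\in\A_{i+1}$ and $\fn$ is a monomial with
$\fn\sqsubseteq\fd_x$, then $F_i(\fn)$ is a monomial with
$F_i(\fn)\sqsubseteq\fd_{F_i(x)}$. Put $G_j:=F_0\circ\dots\circ F_{j-1}$. For
$x\in\A_0$ with coordinates $x_j$, applying this $j$ times gives
\begin{equation}\label{eq-proj}
  G_j(\fd_{x_j})\sqsubseteq x .
\end{equation}

For $x,y\in\A_0$, write $x\approx y$ if $x_j\asymp y_j$ for some $j$. By
Lemma~\ref{lem-image}a, the same then holds for all larger $j$. So $\approx$ is an
equivalence relation, and the class of $x$ is the convex hull of the \emph{set}
\[ \langle x\rangle:=\{G_j(rx_j):j\in\mathbb N,\ r\in\R,\ r>0\}. \]
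Distinct elements of $\N_0$ are inequivalent, as their coordinates are distinct
monomials.

Let $L<R$ be subsets of $\N_0$, and put
\[
  \mathbf C:=\{x\in\A_0:\langle l\rangle<x<\langle l'\rangle
  \text{ for all }l\in L,\ l'\in R\}.
\]
Since $\A_0$ is a cut, $\mathbf C$ is defined by a set of lower bounds and a set of
upper bounds, and each lower bound is less than each upper bound. So $\mathbf C$ is
a cut. It is a union of equivalence classes, and
$\mathbf C\cap\N_0=\{x\in\N_0:L<x<R\}$. Let $c$ be the simplest element of
$\mathbf C$. For each $j$, the number $G_j(\fd_{c_j})$ is equivalent to $c$, so it
equals $c$ by \eqref{eq-proj}. Hence every $c_j$ is a monomial, and $c\in\N_0$. By
\ref{S5}, the class $\N_0$ is a surreal substructure.

The same argument applies to every tail of the sequence. By the first paragraph,
$F_i$ restricts to a monotone bijection $\N_{i+1}\to\N_i$ that preserves
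$\sqsubseteq$. So \eqref{eq-shift} is a case of \eqref{eq-xi}.
\end{proof}

\begin{remark}\label{rem-compare}
Let us compare with \cite[Section~6]{BH}, where the same data are grouped
differently. There, the $i$-th entry of a coding sequence is
$(\varphi_{i-1},\eps_{i-1},\psi_i,\iota_i,\alpha_i)$, with an extra initial pair
$(\varphi_{-1},\eps_{-1})$. A sequence that is admissible in that sense yields
frames that satisfy \ref{C1} and \ref{C2}. By \eqref{eq-sharp}, its classes of
admissible numbers are
\[
  \mathbf{Ad}_{\nearrow i}=\varphi_{i-1}+\eps_{i-1}\A_i',\qquad
  \A_i':=\{x\in\A_i:x\prec\supp\varphi_{i-1}\}.
\]
It is called nested there if $\A_i'=F_i(\A'_{i+1})$ for all $i$. Now
$\A_i=F_i(\A_{i+1}\cap\D_i)$ and $\A_{i+1}\cap\D_i\subseteq\A'_{i+1}$. So this is
equivalent to being nested in our sense, together with $\A_0'=\A_0$. In particular,
Theorem~\ref{th-tail} provides a nested tail in the sense of \cite{BH} as well.

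For such a nested sequence, the class $\mathbf{Ne}$ of \cite{BH} consists of the
numbers $\varphi_{-1}+\eps_{-1}x$ with $x\in\A_0$ such that, for all $i$, the number
$u_i:=\varphi_i+\eps_ix_{i+1}$ satisfies
$E_{\alpha_i}u_i\in\Mo_{\alpha_i}\setminus L_{<\alpha_i}\Mo_{\alpha_i\omega}$. This
implies $x\in\N_0$. Conversely, let $x\in\N_0$. Then $u_i$ is $\alpha_i$-truncated.
If $E_{\alpha_i}u_i$ were in $L_{<\alpha_i}\Mo_{\alpha_i\omega}$, then
$u_i\in\Mo_{\alpha_i\omega}-\mathbb N$ by \eqref{eq-imprim}. As $x_{i+1}\ne1$, this
would force $\varphi_i=0$ and $x_{i+1}\in\Mo_{\alpha_i\omega}$, contrary to
Lemma~\ref{lem-narrow}. So $\mathbf{Ne}=\varphi_{-1}+\eps_{-1}\N_0$. By \ref{S2} and
\eqref{eq-xi}, it is a surreal substructure with
\begin{equation}\label{eq-Ne}
  \Xi_{\mathbf{Ne}}(z)=\varphi_{-1}+\eps_{-1}\Xi_{\N_0}(\eps_{-1}z).
\end{equation}
\end{remark}

\section{Numbers as hyperseries}\label{sec-main}

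It remains to collect the expansions of a number in a tree, and to attach a
parameter to each infinite branch.

\subsection{Tree expansions}

We consider labeled trees in which every node has finite height and the children of
each node are well ordered. Levels of \emph{sum nodes} alternate with levels of
\emph{term nodes}, and the root is a sum node. Such a tree is a \emph{tree
expansion} of $a$ if its sum nodes can be given values, the root having value $a$,
in such a way that:
\begin{itemize}
\item the children of a sum node of value $b$ correspond to the terms $r\fm$ of
$b$, in decreasing order of $\fm$;
\item if $\fm=1$, then the term node is a leaf labeled by $r$;
\item if $\fm\ne1$, then the term node is labeled by $r$ and by the data
$\iota,\alpha,\beta$ of the expansion of $\fm$, and it has two children, whose
values are $\psi_\fm$ and $u_\fm$, in this order.
\end{itemize}
By Proposition~\ref{prop-exp}, the value of a sum node prescribes the next two
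levels below it, together with their labels and values. By induction on the height,
$a$ has exactly one tree expansion $T(a)$, up to isomorphism. Its infinite branches
correspond bijectively to the infinite paths in $a$.

The tree of \cite[Section~7.2]{BH} spells out each term node as a finite block of
nodes for the operations in $r\e^\psi(L_\beta E_\alpha u)^\iota$ or
$r\e^\psi(L_\beta\omega)^\iota$. The two trees determine each other and have the
same infinite branches.

\subsection{Hyperserial descriptions}

Let $P=(\fm_i)$ be an infinite path in $a$, and let $r_i$ and $\iota_i$ be read from
the label of its $i$-th term node. By Theorem~\ref{th-wn}, Lemma~\ref{lem-path} and
Theorem~\ref{th-tail}, for all large $k$ the steps from $\fm_k$ onward are good, and
their frames $F_k,F_{k+1},\ldots$ form a nested sequence. The class $\N_k$ coded by
this sequence contains $\fm_k$, and it is a surreal substructure by
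Theorem~\ref{th-sub}. The \emph{nested rank} of $P$ is
\begin{equation}\label{eq-rank}
  \xi_P:=\sign(r_0\cdots r_k)\,\iota_0\cdots\iota_{k-1}\;\Xi_{\N_k}^{-1}(\fm_k).
\end{equation}
Since $\eps_k=r_{k+1}$, formula \eqref{eq-shift} shows that $\xi_P$ does not depend
on $k$. By \eqref{eq-Ne}, it agrees with the nested rank of \cite[Section~7.3]{BH}.
The \emph{hyperserial description} of $a$ is the pair $(T(a),\xi)$, where $\xi$
sends each infinite branch to the nested rank of the corresponding path.

\begin{proof}[Proof of Theorem~\ref{th-main}]
We have just seen that the description exists and is unique. Suppose that
$a\ne a'$ have the same description $(T,\xi)$. Each sum node of $T$ then has two
values, one from $a$ and one from $a'$, and they differ at the root.

At a sum node where the values differ, move to the first child whose two terms
differ. These terms have the same label, so their monomials $\fm\ne\fm'$ are both
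different from $1$, and $(\psi_\fm,u_\fm)\ne(\psi_{\fm'},u_{\fm'})$. Move to the
first child if $\psi_\fm\ne\psi_{\fm'}$, and to the second child otherwise.
Repeating this gives an infinite branch of $T$. It yields paths $(\fm_i)$ in $a$ and
$(\fm_i')$ in $a'$, with $\fm_i\ne\fm_i'$ for all $i$.

For large $i$, the $i$-th steps of both paths are good, so the branch passes through
the second child. By construction, $\psi_{\fm_i}=\psi_{\fm'_i}$, and the terms of
$u_{\fm_i}$ before $\fm_{i+1}$ coincide with the terms of $u_{\fm'_i}$ before
$\fm'_{i+1}$. The remaining data of the two steps are labels of $T$, so the two
steps have the same frame. For large $k$, both paths therefore have the same class
$\N_k$. They also have the same nested rank and the same signs in \eqref{eq-rank}.
Hence $\fm_k=\fm_k'$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHsub} V.~Bagayoko and J.~van der Hoeven. Surreal substructures.
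arXiv:2305.02001.

\bibitem{BHhyp} V.~Bagayoko and J.~van der Hoeven. The hyperserial field of surreal
numbers. arXiv:2310.14873.

\bibitem{BH} V.~Bagayoko and J.~van der Hoeven. Surreal numbers as hyperseries.
arXiv:2310.14879.

\bibitem{BHK} V.~Bagayoko, J.~van der Hoeven, and E.~Kaplan. Hyperserial fields.
HAL preprint hal-03196388, 2021.

\bibitem{BM18} A.~Berarducci and V.~Mantova. Surreal numbers, derivations and
transseries. \emph{J. Eur. Math. Soc.}, 20(2):339--390, 2018.

\bibitem{Con76} J.~H.~Conway. \emph{On numbers and games}. Academic Press, 1976.

\bibitem{DG87} B.~Dahn and P.~G\"oring. Notes on exponential-logarithmic terms.
\emph{Fund. Math.}, 127(1):45--50, 1987.

\bibitem{DHK19} L.~van den Dries, J.~van der Hoeven, and E.~Kaplan. Logarithmic
hyperseries. \emph{Trans. Amer. Math. Soc.}, 372, 2019.

\bibitem{Ec92} J.~\'Ecalle. \emph{Introduction aux fonctions analysables et preuve
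constructive de la conjecture de Dulac}. Hermann, 1992.

\bibitem{EK} P.~Ehrlich and E.~Kaplan. Surreal ordered exponential fields.
arXiv:2002.07739.

\bibitem{Gon86} H.~Gonshor. \emph{An introduction to the theory of surreal numbers}.
Cambridge University Press, 1986.

\bibitem{vdH06} J.~van der Hoeven. \emph{Transseries and real differential algebra}.
Lecture Notes in Mathematics 1888. Springer, 2006.

\bibitem{Schm01} M.~C.~Schmeling. \emph{Corps de transs\'eries}. PhD thesis,
Universit\'e Paris VII, 2001.

\end{thebibliography}
\end{document}
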